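\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Gathmann's reconstruction theorem]{A short proof of
Gathmann's reconstruction theorem for Gromov-Witten invariants in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gathmann showed that all Gromov-Witten invariants of a projective space can be
computed from the Virasoro conditions and a topological recursion relation for
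the $(3g-1)$-st power of a cotangent line class. We give a short proof of this
theorem, including the recursion relation and the exact determinants of the
linear systems that occur. After a triangular change of basis, the rows of such
a system are the images of one vector under powers of one unipotent matrix. Its
determinant is therefore a multiple of a Vandermonde determinant.
\end{abstract}

\maketitle

The Gromov-Witten invariants of $\PP^r$ satisfy the Virasoro conditions, which
were conjectured in \cite{EHX} and established by Givental \cite{Gi}. In a
recursion over the genus $g$ and the number of marked points these conditions
are linear equations, but they contain too many unknowns. Eguchi and Xiong
\cite{EX} proposed to supplement them by a topological recursion relation that
removes all powers $\psi^m$ with $m\ge 3g-1$ of a cotangent line class.

Gathmann \cite{Ga} proved this relation for all projective manifolds, and showed
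that for $\PP^r$ the resulting algorithm always works. Each of its steps has
$3g-1$ unknowns and one equation for every sufficiently large degree $d$. He
found that \emph{any} $N=3g-1$ of these equations, of degrees
$d_0,\dots,d_{N-1}$ and suitably normalized, have the non-zero determinant
\begin{equation}\label{det}
  \frac{\prod_{i>j}(d_i-d_j)}{\prod_{i=1}^{N-1} i!}\cdot
  \prod_{i=1}^{N-1}\Big(i+\frac12\Big)^{N-i}.
\end{equation}
This formula is the hard part of \cite{Ga}. There the matrix entries are
evaluated by means of closed formulas for rational invariants and the residue
theorem. The determinant then follows from a long lemma on divided differences,
proved by varying three parameters in turn. Gathmann asks whether the simple
answer has a structural explanation.

In this paper we prove all these results without evaluating the matrix entries.
Let $T_a$ be the class of a linear subspace of codimension $a$. A triangular
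change of basis turns the $k$-th Virasoro condition into the vector
$B^{k+1}T_0$ modulo $z^N$, where
\begin{equation}\label{B}
  B(z^jT_a)=z^j\,T_{(a+1)\bmod(r+1)}
    +\frac{j+a+\frac{3-r}2}{r+1}\;z^{j+1}T_a \qquad (0\le a\le r).
\end{equation}
Raising the degree $d$ by one raises $k$ by $r+1$. In $r+1$ steps the index $a$
runs once through all its values, and the average of $j+a+\frac{3-r}2$ over
these values is $j+\frac32$. So $B^{r+1}$ is unipotent, with the numbers
$\frac32,\frac52,\dots$ next to the diagonal. The binomial theorem now produces
both factors of \eqref{det}.

The closest other result is the theorem of Dubrovin and Zhang that the Virasoro
conditions have at most one solution, up to constants, on the jet space of a
semisimple Frobenius manifold (\cite{DZ} theorem 3.10.20; see also \cite{Ge2}
corollary 6.6). They collect all conditions into a generating function and
examine its highest poles at the canonical coordinates, which is also a
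triangularity argument. Their theorem covers more target spaces, but it gives
neither \eqref{det} nor the free choice of $3g-1$ equations. Our proof needs no
jet spaces or canonical coordinates, and takes place over $\QQ$.

The formalism that we use is known. The operator $D$ of section \ref{trr} is
Liu's operator $T$ \cite{L}. The dimension argument in that section is the one
of \cite{Ge2} and \cite{Ga}, and rests on work of Kontsevich and Manin
\cite{KM2}. Writing the Virasoro conditions through powers of a first order
operator, and conjugating this operator by the fundamental solution $S$, is
taken from \cite{Gi} and \cite{Ge2}. In particular, $(r+1)B$ is the operator
that defines the ancestor Virasoro conditions in \cite{GZ}. What we add is the
observation about $B^{r+1}$ and the resulting proof of Gathmann's theorem. We
prove the few facts that we need from this formalism. Besides the Virasoro
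conditions themselves, we quote only the comparison formula for cotangent line
classes, the string, divisor and dilaton equations, and the reconstruction of
the invariants in genus $0$.

Section \ref{trr} contains the proof of the topological recursion relation. In
section \ref{virasoro} we set up the linear systems and deduce the
reconstruction theorem from formula \eqref{det}, which is proved in section
\ref{determinant}. In section \ref{numbers} we carry out the first step of the
algorithm by hand.

\section{The topological recursion relation}\label{trr}

Let $X$ be a complex projective manifold and $H=H^*(X,\QQ)$. Choose dual bases
$\{T_a\}$ and $\{T^a\}$ of $H$, so that the diagonal has class $T_a\otimes T^a$.
We sum over repeated upper and lower cohomology indices, and odd classes obey
the usual sign rule. We write $z^m\gamma$ for the insertion $\tau_m(\gamma)$.
The Gromov-Witten invariants
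\[
  \langle z^{m_1}\gamma_1,\dots,z^{m_n}\gamma_n\rangle_{g,\beta}
  =\int_{[\bar M_{g,n}(X,\beta)]^{\rm virt}}
   \prod_{i=1}^n\psi_i^{m_i}\,ev_i^*\gamma_i
\]
are then multilinear forms on $H[z]$. They are zero if the moduli space is
empty. With $t=\sum_{m\ge0}t_m^a\,z^mT_a$, the correlation functions are
\[
  \llangle f_1,\dots,f_l\rrangle_g=\sum_{\beta,\,s\ge0}\frac{q^\beta}{s!}\,
  \langle f_1,\dots,f_l,\underbrace{t,\dots,t}_{s}\rangle_{g,\beta}.
\]
We extend them linearly over the power series in $t_m^a$ and $q^\beta$.

Let us recall the comparison formula for cotangent line classes (\cite{CG}
appendix 2; cf.\ \cite{KM2} theorem 1.2 and \cite{Ge1} proposition 5). Assume
that $1\le l\le n$ and $2g-2+l>0$. Let $\bar\psi$ be the pull-back of $\psi_1$
along the morphism $\bar M_{g,n}(X,\beta)\to\bar M_{g,l}$ that keeps only the
curve and its first $l$ marked points, and stabilizes. Then
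$(\psi_1-\bar\psi)\cap[\bar M_{g,n}(X,\beta)]^{\rm virt}$ is the sum of the
push-forwards of the virtual classes of
\begin{equation}\label{boundary}
  \bar M_{0,\{1,\bullet\}\cup I'}(X,\beta')\times_X
  \bar M_{g,\{\bullet,2,\dots,l\}\cup I''}(X,\beta''),
\end{equation}
over all $\beta'+\beta''=\beta$ and $I'\sqcup I''=\{l+1,\dots,n\}$. Here the
curves are glued at the points $\bullet$, and the virtual class is the product
of those of the factors, cut with the diagonal of $X$.

This formula suggests to consider the linear operator
\[
  Df=zf-\llangle f,T_a\rrangle_0\,T^a .
\]

\begin{lemma}\label{vanish}
If $l\ge1$, $2g-2+l>0$ and $N>3g-3+l$, then
$\llangle D^Nf,f_2,\dots,f_l\rrangle_g=0$ for all $f,f_2,\dots,f_l\in H[z]$.
\end{lemma}

\begin{proof}
The morphism to $\bar M_{g,l}$ contracts the curve in the first factor of
\eqref{boundary}. So $\bar\psi$ restricts to the corresponding class of the
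second factor, with $\bullet$ as first marked point. If we allow powers of
$\bar\psi$ in the first insertion, the comparison formula therefore says that
\begin{align*}
  \llangle\bar\psi^{i+1}f,\dots\rrangle_g
  &=\llangle\bar\psi^i zf,\dots\rrangle_g
    -\llangle f,T_a\rrangle_0\llangle\bar\psi^iT^a,\dots\rrangle_g\\
  &=\llangle\bar\psi^iDf,\dots\rrangle_g .
\end{align*}
Hence $\llangle D^Nf,\dots\rrangle_g=\llangle\bar\psi^Nf,\dots\rrangle_g$. This
is zero because $N>\dim\bar M_{g,l}$.
\end{proof}

\begin{corollary}[Topological recursion relation]\label{trr-final}
Define $\llangle f,\gamma\rrangle^0=\llangle f,\gamma\rrangle_0$ and
\[
  \llangle f,\gamma\rrangle^i=\llangle zf,\gamma\rrangle^{i-1}
  -\llangle f,T_a\rrangle_0\llangle T^a,\gamma\rrangle^{i-1}
  \qquad\text{for } i>0 .
\]
If $g>0$, $N\ge3g-1$, $m\ge0$ and $\gamma\in H$, then
\[
  \llangle z^{N+m}\gamma\rrangle_g=\sum_{i+j=N-1}
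  \llangle z^m\gamma,T_a\rrangle^i\,\llangle z^jT^a\rrangle_g .
\]
\end{corollary}

\begin{proof}
The definition means that
$\llangle f,\gamma\rrangle^i=\llangle D^if,\gamma\rrangle_0$. So we have the
telescoping sum
\begin{equation}\label{telescope}
  z^Nf-D^Nf=\sum_{i+j=N-1}z^j(z-D)D^if
  =\sum_{i+j=N-1}\llangle f,T_a\rrangle^i\,z^jT^a .
\end{equation}
The claim is thus the equation $\llangle D^N(z^m\gamma)\rrangle_g=0$ of lemma
\ref{vanish}.
\end{proof}

\section{The Virasoro conditions as linear systems}\label{virasoro}

From now on let $X=\PP^r$ with $r\ge1$. Let $T_a$ be the $a$-th power of the
hyperplane class, so that $T_0=1$ and $T^a=T_{r-a}$. We work in the space
$H((z^{-1}))$ and denote the polynomial part of an element $f$ by $f_+$. Give
$z^mT_a$ the weight $m+a$, and let $E$ be the operator that multiplies each such
monomial by its weight. Let $R$ be the cup product with $c_1=(r+1)T_1$, and set
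\[
  \Lambda=R+z\Big(E+\frac{3-r}2\Big).
\]
The Virasoro conditions (\cite{EHX}, \cite{Gi}) for $g\ge1$ and $k\ge1$ are
\begin{multline}\label{vir}
  \llangle(\Lambda^{k+1}(1-t/z))_+\rrangle_g
  +\frac12\sum_{m\ge0}\llangle z^mT^a,v_{m,a}\rrangle_{g-1}\\
  +\frac12\sum_{m\ge0}\sum_{h=0}^g
   \llangle z^mT^a\rrangle_h\llangle v_{m,a}\rrangle_{g-h}=0,
\end{multline}
where $v_{m,a}=(\Lambda^{k+1}((-z)^{-m-2}T_a))_+$, which is zero for $m\ge k$.
To obtain the form in which they are stated in \cite{Ga}, note that $\Lambda$
raises weights by one, and expand
\begin{equation}\label{expand}
  \Lambda^{k+1}(z^{m-1}T_a)=z^{m-1}\prod_{i=0}^k
  \Big(R+\Big(a+m+\frac{1-r}2+i\Big)z\Big)\,T_a .
\end{equation}

The terms $h=0$ and $h=g$ of \eqref{vir} are equal, because the tensor
$\sum_m z^mT^a\otimes v_{m,a}$ is symmetric. Indeed, by \eqref{expand} it
involves only monomials $z^mT_b\otimes z^{m'}T_{b'}$ of total weight $k+r-1$.
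The coefficient of such a monomial is $(-1)^m(r+1)^{b+b'-r}$ times the
elementary symmetric function of degree $m+m'+2$ in the $k+1$ numbers
$\frac{r-1}2-m-b,\,\dots,\,m'+b'-\frac{r-1}2$. Exchanging the two tensor factors
negates these numbers, and so preserves the coefficient.

The degree of a non-zero invariant is determined by its genus and its
insertions. We can therefore set $q=1$ and write
$\langle\cdots\rangle_g=\sum_d\langle\cdots\rangle_{g,d}$. All invariants of
genus $0$ are computable by the reconstruction theorems of \cite{KM1} and
\cite{KM2}. Let $g\ge1$ and $n\ge1$. We call a number \emph{known} if it is
given explicitly by finitely many invariants that have genus less than $g$, or
genus $g$ and fewer than $n$ marked points. Fix insertions $z^{m_i}T_{a_i}$ for
$i=2,\dots,n$. Our task is to find the linear form
\[
  \phi(f)=\langle f,z^{m_2}T_{a_2},\dots,z^{m_n}T_{a_n}\rangle_g
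  \qquad (f\in H[z]).
\]

Differentiate the topological recursion relation and \eqref{vir} with respect to
$t^{a_2}_{m_2},\dots,t^{a_n}_{m_n}$, and set $t=0$. A resulting term is known
unless all derivatives fall on a correlation function of genus $g$. So if $D_0$
is the value of $D$ at $t=0$ and
\[
  J=1+\sum_{m\ge0}\langle z^mT^a\rangle_0\,(-z)^{-m-2}T_a ,
\]
we find that
\begin{align}
  \phi(D_0^Nf)&\ \text{ is known for all $N\ge3g-1$ and $f\in H[z]$},
    \label{known1}\\
  \phi((\Lambda^{k+1}J)_+)&\ \text{ is known for all $k\ge1$}.\label{known2}
\end{align}

Now consider weights modulo $r+1$. By the dimension condition for the
invariants, $J$ has weight $0$, the operator $D_0$ raises weights by $1$, and
$\phi$ vanishes on all monomials whose weight is not congruent to
\[
  c=(r-3)(1-g)+n-\sum_{i=2}^n(m_i+a_i).
\]
For each $j\ge0$ exactly one monomial $u_j=z^jT_{b_j}$ has weight congruent to
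$c$. Our unknowns are the numbers $x_j=\phi(u_j)$. The conditions \eqref{known2}
that involve them are those with
\[
  k=k(d):=(r+1)d+c-1\qquad(d\ge\delta),
\]
where $\delta$ is the least integer with $k(\delta)\ge1$.

Let $N\ge1$. By \eqref{telescope}, every linear combination of the $u_j$ is
congruent modulo $D_0^NH[z]$ to a unique linear combination of
$u_0,\dots,u_{N-1}$. We can thus define a matrix
$V=(V_{d,j})_{d\ge\delta,\,0\le j<N}$ by
\begin{equation}\label{V}
  \frac{(\Lambda^{k(d)+1}J)_+}{(r+1)^{k(d)+1}}
  \equiv\sum_{j=0}^{N-1}V_{d,j}\,u_j\pmod{D_0^NH[z]} .
\end{equation}
For $N\ge3g-1$ this reduction is just the substitution of corollary
\ref{trr-final} into the Virasoro conditions, and \eqref{known1} and
\eqref{known2} give the linear system
\begin{equation}\label{system}
  \sum_{j=0}^{N-1}V_{d,j}\,x_j=\text{(a known number)}\qquad(d\ge\delta).
\end{equation}
This is the system of \cite{Ga} with row $d$ divided by $-(r+1)^{k(d)+1}$, the
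normalization used there for the determinant.

\begin{theorem}[Gathmann]\label{reconstruction}
All Gromov-Witten invariants of $\PP^r$ can be computed recursively from those
of genus $0$ by means of the Virasoro conditions and corollary \ref{trr-final}.
In each step of the recursion one may take $N=3g-1$ and use any $N$ of the
equations \eqref{system}.
\end{theorem}

\begin{proof}
We use induction on $(g,n)$ in the lexicographic order, for $n\ge1$. By
proposition \ref{det-final} below, any $N$ of the equations \eqref{system}
determine $x_0,\dots,x_{N-1}$. The other $x_j$ then follow from
\eqref{telescope} and \eqref{known1}. Invariants without marked points do not
enter the recursion. They are equal to $\frac1d\langle T_1\rangle_{g,d}$ for
$d>0$ by the divisor equation, and to $\frac1{2g-2}\langle zT_0\rangle_{g,0}$
for $d=0$ and $g\ge2$ by the dilaton equation.
\end{proof}

\section{Evaluation of the determinant}\label{determinant}

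It remains to prove the following statement, which involves only invariants of
genus $0$.

\begin{proposition}\label{det-final}
For every $N\ge1$ and all integers $d_0,\dots,d_{N-1}\ge\delta$, the determinant
of $(V_{d_i,j})_{0\le i,j<N}$ is given by \eqref{det}. In particular, it is
non-zero if the $d_i$ are distinct.
\end{proposition}

Let $U\gamma=\langle\gamma,c_1,T_a\rangle_0\,T^a$ be the quantum product with
$c_1$. Apart from the cup product, the only contribution to it comes from the
line through two points. So $UT_a=(r+1)T_{a+1}$ for $a<r$ and $UT_r=(r+1)T_0$.
The operator $B$ of \eqref{B} therefore satisfies
\[
  (r+1)B=U+z\Big(E+\frac{3-r}2\Big).
\]
Our change of basis comes from the $\QQ((z^{-1}))$-linear operator $S$ given by
\[
  S\gamma=\gamma+\sum_{m\ge0}z^{-m-1}\langle z^m\gamma,T_a\rangle_0\,T^a
  \qquad(\gamma\in H).
\]
We need three of its standard properties (cf.\ \cite{Gi} sections 5--8).

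\begin{lemma}\label{S}
We have
\begin{enumerate}
\item[(i)] $(SD_0f)_+=z\,(Sf)_+$ for all $f\in H[z]$,
\item[(ii)] $S\Lambda=(r+1)BS$,
\item[(iii)] $SJ=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The $z^{-1}$-coefficient of $Sf$ is $\gamma=\langle f,T_a\rangle_0\,T^a$.
As $D_0f=zf-\gamma$ and $(S\gamma)_+=\gamma$, we get
$(SD_0f)_+=(zSf)_+-\gamma=z(Sf)_+$.

(ii): For the rest of this proof we restore the variable $q$ in $S$, $U$ and
$J$, and set $\partial=(r+1)\,q\,\frac d{dq}$. The divisor equation gives
$U\gamma=R\gamma+\partial\langle\gamma,T_a\rangle_0\,T^a$. Together with lemma
\ref{vanish} for $(g,l,N)=(0,3,1)$ it also gives
\[
  \langle z^m\gamma,T_b\rangle_0\langle T^b,c_1,T_a\rangle_0
  =\langle z^{m+1}\gamma,c_1,T_a\rangle_0
  =\langle z^mR\gamma,T_a\rangle_0+\partial\langle z^{m+1}\gamma,T_a\rangle_0 .
\]
These are the coefficients of $z^0$ and $z^{-m-1}$ in the quantum differential
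equation
\begin{equation}\label{qde}
  US=SR+z\,\partial S .
\end{equation}
By the dimension condition the $q^d$-term of $S$ lowers weights by $(r+1)d$, so
$\partial S=SE-ES$. Thus $(U+zE)S=S(R+zE)$. This proves (ii), since $S$ commutes
with $z$.

(iii): Let $S^\dagger$ be the adjoint of $S$ for the Poincar\'e pairing, with
$z$ replaced by $-z$. The string equation says that $S^\dagger1=J$. As $U$ and
$R$ are self-adjoint, \eqref{qde} yields
$z\,\partial S^\dagger=RS^\dagger-S^\dagger U$, and hence
$z\,\partial(S^\dagger S)=[R,S^\dagger S]$. The $q^d$-coefficient $G_d$ of
$S^\dagger S$ therefore satisfies $[R,G_d]=(r+1)d\cdot z\,G_d$. But
$[R,\,\cdot\,]$ is nilpotent, so $G_d=0$ for $d>0$. As $G_0=\id$, we conclude
that $S^\dagger=S^{-1}$, and so $SJ=1$.
\end{proof}

Note that $B$ raises weights by $1$ modulo $r+1$. So $B^{k(d)+1}1$ lies in the
span of the $u_j$, and the operator $\Delta=B^{r+1}-\id$ maps this span to
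itself.

\begin{lemma}\label{unipotent}
For all $j\ge0$ we have $\Delta u_j\equiv(j+\frac32)\,u_{j+1}$ modulo $z^{j+2}$.
\end{lemma}

\begin{proof}
Expand $B^{r+1}u_j$ by choosing one of the two summands of \eqref{B} in each
factor. Always choosing the first gives $u_j$. Choosing the second at least
twice gives a multiple of $z^{j+2}$. If the second is chosen exactly once, it is
preceded by $0,1,\dots,r$ cyclic shifts, and so it meets each index $a$ in
exactly one of these terms. The coefficient of $u_{j+1}$ is therefore
\[
  \frac1{r+1}\sum_{a=0}^r\Big(j+a+\frac{3-r}2\Big)=j+\frac32 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of proposition \ref{det-final}]
We apply the map $\sigma(f)=(Sf)_+$ to \eqref{V}. Since $S$ contains no positive
powers of $z$, lemma \ref{S} (ii) and (iii) give
\[
  \sigma((\Lambda^{k+1}J)_+)=(S\Lambda^{k+1}J)_+=(r+1)^{k+1}B^{k+1}1 .
\]
By lemma \ref{S} (i), $\sigma$ maps $D_0^NH[z]$ into $z^NH[z]$. So with
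$w=B^{k(\delta)+1}1$ we obtain, modulo $z^N$,
\begin{equation}\label{binomial}
  \sum_{j=0}^{N-1}V_{d,j}\,\sigma(u_j)\equiv B^{k(d)+1}1
  =(\id+\Delta)^{d-\delta}w
  \equiv\sum_{p=0}^{N-1}\binom{d-\delta}p\Delta^pw ,
\end{equation}
where we have used that $\Delta^pw$ is divisible by $z^p$ by lemma
\ref{unipotent}.

Take $d=d_0,\dots,d_{N-1}$ in \eqref{binomial}, and compare determinants in the
basis $u_0,\dots,u_{N-1}$. Each $\sigma(u_j)$ is $u_j$ plus a combination of
$u_0,\dots,u_{j-1}$, so the left hand side gives $\det(V_{d_i,j})$. By \eqref{B}
we have $w\equiv u_0$ modulo $z$. Hence by lemma \ref{unipotent} the vectors
$\Delta^pw$ form a triangular matrix with diagonal entries
$\prod_{i=1}^p(i+\frac12)$. It follows that
\[
  \det(V_{d_i,j})=\det\left(\binom{d_i-\delta}p\right)_{0\le i,p<N}\cdot\,
  \prod_{i=1}^{N-1}\Big(i+\frac12\Big)^{N-i}.
\]
Finally, $\binom{d-\delta}p$ is a polynomial in $d$ with leading term $d^p/p!$.
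So the first factor is the Vandermonde determinant $\prod_{i>j}(d_i-d_j)$
divided by $\prod_{p=1}^{N-1}p!$, and we arrive at \eqref{det}.
\end{proof}

With this, theorem \ref{reconstruction} is proved as well.

\begin{remark}
The proof also solves the linear system. Take the equations \eqref{system} for
$d=\delta,\dots,\delta+N-1$, and use the unknowns $y_j=\phi(\sigma^{-1}u_j)$. By
\eqref{binomial}, the $p$-th finite difference of these equations involves only
$y_p,\dots,y_{N-1}$, and the coefficient of $y_p$ is
$\prod_{i=1}^p(i+\frac12)$. So the unknowns can be read off one after the other,
starting with $y_{N-1}$.
\end{remark}

\section{A numerical example}\label{numbers}

As a check on the signs and normalizations we compute the first invariants of
genus $1$.

\begin{example}
Let $r=g=n=1$. Then $N=2$ and $k(d)=2d$, and the unknowns are
$x_0=\langle T_1\rangle_{1,0}$ and $x_1=\langle zT_0\rangle_{1,0}$. The map
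$\sigma$ fixes $u_0=T_1$ and $u_1=zT_0$, and $B1=u_0+\frac12u_1$. So by lemma
\ref{unipotent}, row $d$ of $V$ is $(1,\frac12+\frac32d)$. By \eqref{expand},
the only non-zero $v_{m,a}$ are
\[
  v_{m,0}=-2\,(m+1)!\,(k-m-1)!\;z^{k-m-2}T_1\qquad(0\le m\le k-2).
\]
For $n=1$ the known numbers in \eqref{known1} are zero, and the equations
\eqref{system} become
\[
  x_0+\frac{3d+1}2\,x_1=\frac1{2^{2d+1}}\sum_{m+m'=2d-2}
  (m+1)!\,(m'+1)!\;\langle z^mT_1,z^{m'}T_1\rangle_0 .
\]
We have $\langle T_1,T_1\rangle_0=1$ and
$\langle T_1,z^2T_1\rangle_0=\langle zT_1,zT_1\rangle_0=\frac12$. For $d=1$ and
$d=2$ this gives
\[
  x_0+2x_1=\tfrac18\qquad\text{and}\qquad x_0+\tfrac72x_1=\tfrac14 .
\]
The determinant is $\frac32$, in agreement with \eqref{det}. The solution
consists of the familiar values $x_0=-\frac1{24}$ and $x_1=\frac1{12}$.
\end{example}

\end{document}
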